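\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{introdefn}{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\Aff}{\mathfrak{A}}
\newcommand{\Qcoh}{\mathsf{Qcoh}\,}
\newcommand{\Bimod}{\mathsf{Bimod}_{k}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{A Short Proof of the Eilenberg-Watts Theorem over Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

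\begin{abstract}
We give a short proof of Nyman's Eilenberg-Watts Theorem over schemes, which compares a right exact, direct limit preserving functor $F$ on quasi-coherent sheaves to the functor of tensoring with a bimodule $W(F)$. We show that the latter sends $\M$ to the inverse limit of the sheaves $F(u_{*}u^{*}\M)$, where $u$ runs over the inclusions of affine open sets. The assertions of the theorem then follow from the sheaf axiom.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

This paper contains a short, self-contained proof of the main theorem of \cite{nyman}. That theorem extends to schemes the following result of Eilenberg \cite{E} and Watts \cite{W}.

\begin{thm} \label{thm.classical}
For algebras $R$ and $S$ over a commutative ring $k$, every $k$-linear, right exact, direct limit preserving functor $F$ from right $R$-modules to right $S$-modules is isomorphic to $-\otimes_{R}F(R)$.
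\end{thm}

To state the extension we fix some notation. Throughout, $k$ is a commutative ring, schemes and their products are taken over $k$, and functors between categories of sheaves are additive. The scheme $X$ is quasi-compact and separated. The scheme $Y$ is arbitrary (in \cite{nyman} it is separated). By a {\it bimodule} we mean a quasi-coherent sheaf $\F$ on $X \times Y$. It defines a functor $\Qcoh X \rightarrow \Qcoh Y$ by
$$
\M \otimes_{\OO_{X}} \F := \pr_{2*}(\pr_{1}^{*}\M \otimes_{\OO_{X \times Y}} \F).
$$
We write $\Bimod(X-Y)$ for the category of $k$-linear, right exact, direct limit preserving functors $\Qcoh X \rightarrow \Qcoh Y$. Not all of these come from bimodules.

\begin{example} \cite[Example 3.1.3]{ncruled}
Over a field $k$, the functor $H^{1}(\mathbb{P}^{1},-)$ is a nonzero object of $\Bimod(\mathbb{P}^{1}-\Spec k)$ which kills every direct image from an affine open set. By Lemma \ref{lemma.local} below, $-\otimes_{\OO_{X}}\F$ can do this only if $\F=0$.
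\end{example}

Nyman gave this behavior a name.

\begin{introdefn}
A functor $G:\Qcoh X \rightarrow \Qcoh Y$ is {\it totally global} if $G(u_{*}\N)=0$ whenever $u:U \rightarrow X$ is the inclusion of an affine open set and $\N \in \Qcoh U$.
\end{introdefn}

The {\it Eilenberg-Watts functor} $W$, constructed in Section \ref{section.functor}, attaches a bimodule $W(F)$ to each $F \in \Bimod(X-Y)$. The result we prove is the following.

\begin{thm}[{\cite[Theorem 1.4]{nyman}}] \label{thm.main}
Every $F \in \Bimod(X-Y)$ admits a natural transformation
$$
\Gamma_{F}:F \longrightarrow -\otimes_{\OO_{X}}W(F),
$$
natural also in $F$, whose kernel and cokernel are totally global. It is an isomorphism in each of the following cases:
\begin{enumerate}
\item $X$ is affine;
\item $F$ is exact;
\item $F \cong -\otimes_{\OO_{X}}\F$ for some bimodule $\F$.
\end{enumerate}
\end{thm}

We deduce it from a formula for the target of $\Gamma_{F}$. For an affine open inclusion $u:U \rightarrow X$, put $\M^{U}:=u_{*}u^{*}\M$. By a {\it cover} we always mean a set of affine open subsets of $X$ which has union $X$ and is closed under pairwise intersection.

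\begin{thm} \label{thm.formula}
For $F \in \Bimod(X-Y)$, $\M \in \Qcoh X$ and any cover $\UU$, there is a natural isomorphism
$$
\M \otimes_{\OO_{X}} W(F) \cong \varprojlim_{U \in \UU} F(\M^{U}),
$$
under which $\Gamma_{F}$ is induced by the restriction maps $\M \rightarrow \M^{U}$.
\end{thm}

Since $\M=\varprojlim \M^{U}$ by the sheaf axiom, $\Gamma_{F}$ measures the failure of $F$ to preserve this limit. Both theorems are proved in Section \ref{section.transformation}. The argument applies equally to the locally right exact functors discussed in \cite[Section 1]{nyman}, and so it characterizes the functors given by bimodules (Corollary \ref{cor.characterize}).

\vskip .1in
{\it Relation to earlier proofs:} The idea of assembling the sheaves $F(u_{*}\OO_{U})$ into a bimodule is Van den Bergh's \cite[Lemma 3.1.1]{ncruled}. The affine case is proved by Nyman and Smith \cite{ns}, and our Proposition \ref{prop.watts} uses the original argument of Eilenberg and Watts. Nyman's proof \cite[Sections 2--6]{nyman} establishes a series of compatibilities for basechange and the projection formula, builds $\Gamma_{F}$ from flat presentations, and then shows that $W$ and $\Gamma$ commute with localization.

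The shortest earlier treatment we know is that of the Stacks Project \cite{stacks}; see \cite{peng} for a version for algebraic stacks. It already dispenses with flat presentations, obtaining the bimodule by gluing and the transformation from a \v{C}ech complex, and we keep that outline. However, it first proves an equivalence of categories in the affine case and shows that the equivalence is compatible with direct images. The gluing maps are then defined indirectly, through isomorphisms of functors, and their compatibilities are left to the reader. A second gluing argument handles affine schemes which do not lie over a member of the chosen cover.

Two changes remove these steps. First, we use all affine open sets at once, as in the standard description of a quasi-coherent sheaf by a diagram of modules (see \cite[Section 2.3]{stovicek}). Second, we apply $F$ directly to the diagram formed by the sheaves $\M^{U}$, which commutes strictly. One explicit isomorphism then supplies both the gluing data for $W(F)$ and Theorem \ref{thm.formula}. Its compatibility with shrinking $U$ is just the fact that restriction of sections respects products.

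\section{The Eilenberg-Watts Theorem on an Affine Open Set} \label{section.affine}

In this section we fix our conventions and compute $F(\M^{U})$.

\subsection{Preliminaries} \label{subsection.prelims}
We write $\OO$ for $\OO_{X}$. The letters $U$, $U'$, $U''$ denote affine open subsets of $X$, and $u:U \rightarrow X$ is the inclusion. As $X$ is separated, $U \cap U'$ is affine. Hence the set $\Aff$ of all affine open subsets is a cover, and finite covers exist by quasi-compactness. Also $u$ is an affine morphism, so $u_{*}:\Qcoh U \rightarrow \Qcoh X$ is exact and preserves direct sums.

Inverse limits are formed among all sheaves of modules, so a section of a limit is a compatible family of sections. Finite limits of quasi-coherent sheaves are quasi-coherent.

We take $\M^{U}$ to be the sheaf $T \mapsto \M(U \cap T)$ on $X$. We write $\rho$ for each of the restriction maps $\M \rightarrow \M^{U}$ and $\M^{U} \rightarrow \M^{U'}$, where $U' \subset U$. For $m \in \M(U)$, let $\mu_{m}:\OO^{U} \rightarrow \M^{U}$ be multiplication by $m$. It is additive in $m$, and for $r \in \OO(U)$ and $U' \subset U$ we have
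\begin{equation} \label{eqn.mu}
\mu_{rm}=\mu_{m}\mu_{r}, \qquad \rho\,\mu_{m}=\mu_{m|_{U'}}\,\rho.
\end{equation}

Let $A$ be a commutative $k$-algebra. An {\it $A$-module on $Y$} is an object $\PP$ of $\Qcoh Y$ with a $k$-algebra map $A \rightarrow \operatorname{End}(\PP)$. For an $A$-module $N$, we let $N \otimes_{A} \PP$ be the quasi-coherent sheaf whose sections over an affine open set $V \subset Y$ are $N \otimes_{A} \PP(V)$. Direct image along the affine morphism $\Spec A \times Y \rightarrow Y$ identifies quasi-coherent sheaves on $\Spec A \times Y$ with $A$-modules on $Y$ \cite[II, Ex. 5.17(e)]{hart}. By the usual formulas on the affine schemes $\Spec A \times V$, under this identification
\begin{itemize}
\item restriction to $\Spec A' \times Y$, for $\Spec A' \subset \Spec A$ open, is $A' \otimes_{A} -$;
\item tensoring with the pullback of $\widetilde{N}$ is $N \otimes_{A} -$.
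\end{itemize}

\subsection{The Canonical Isomorphism}
From now on $F \in \Bimod(X-Y)$. Since $F$ is $k$-linear, $r \mapsto F(\mu_{r})$ makes $F(\OO^{U})$ an $\OO(U)$-module on $Y$.

\begin{prop} \label{prop.watts}
For $\M \in \Qcoh X$, the map
$$
\Theta_{U}:\M(U) \otimes_{\OO(U)} F(\OO^{U}) \longrightarrow F(\M^{U}), \qquad m \otimes w \mapsto F(\mu_{m})w,
$$
is an isomorphism, natural in $\M$ and $F$. For $U' \subset U$ it satisfies
\begin{equation} \label{eqn.restrict}
F(\rho)\,\Theta_{U}(m \otimes w)=\Theta_{U'}(m|_{U'} \otimes F(\rho)w).
\end{equation}
\end{prop}

\begin{proof}
Applying $F$ to (\ref{eqn.mu}) shows that $\Theta_{U}$ is well defined and satisfies (\ref{eqn.restrict}). For any $\N \in \Qcoh U$, the same formula defines a map
$$
\N(U) \otimes_{\OO(U)} F(\OO^{U}) \longrightarrow F(u_{*}\N),
$$
and $\Theta_{U}$ is the case $\N=\M|_{U}$. This map is visibly natural in $F$. It is natural in $\N$ because $(u_{*}\phi)\mu_{n}=\mu_{\phi(n)}$ for $\phi:\N \rightarrow \N'$ and $n \in \N(U)$.

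A direct sum is the direct limit of its finite subsums, so $F$ preserves direct sums. Hence both sides are right exact functors of $\N$ which preserve direct sums. The map is an isomorphism for $\N=\OO_{U}$. As $U$ is affine, every $\N$ is the cokernel of a map between direct sums of copies of $\OO_{U}$, so the map is an isomorphism for every $\N$.
\end{proof}

\section{Tensoring with a Bimodule} \label{section.tensor}

Here we express $-\otimes_{\OO_{X}}\F$ as an inverse limit and evaluate it on $\M^{U}$.

For a bimodule $\F$, let $\F(U)$ denote the sheaf $V \mapsto \F(U \times V)$ on $Y$. It is the $\OO(U)$-module on $Y$ corresponding to $\F|_{U \times Y}$. For any cover $\UU$, the sheaf axiom says that $\pr_{2*}\F=\varprojlim_{U \in \UU}\F(U)$. Applied to the bimodule $\pr_{1}^{*}\M \otimes_{\OO_{X \times Y}} \F$, this gives
\begin{equation} \label{eqn.tensor}
(\pi_{U})_{U \in \UU}:\ \M \otimes_{\OO_{X}} \F \overset{\cong}{\longrightarrow} \varprojlim_{U \in \UU}\ \M(U) \otimes_{\OO(U)} \F(U),
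\end{equation}
where the transition maps restrict both factors. The map $\pi_{U}$ restricts sections from $X \times V$ to $U \times V$, so it is independent of $\UU$ and natural in $\M$ and $\F$.

\begin{lemma} \label{lemma.local}
The map $\pi_{U}:\M^{U} \otimes_{\OO_{X}} \F \rightarrow \M(U) \otimes_{\OO(U)} \F(U)$ is an isomorphism.
\end{lemma}

\begin{proof}
By (\ref{eqn.tensor}), the source is the limit over $U' \in \Aff$ of
$$
\PP_{U'}:=\M(U \cap U') \otimes_{\OO(U')} \F(U').
$$
Since $\F(U \cap U')=\OO(U \cap U') \otimes_{\OO(U')} \F(U')$, the transition map $\PP_{U'} \rightarrow \PP_{U \cap U'}$ is an isomorphism. So, given a section $t$ of $\PP_{U}$, there is a unique section $t_{U'}$ of $\PP_{U'}$ with the same image as $t$ in $\PP_{U \cap U'}$. By this uniqueness, the $t_{U'}$ form a compatible family, and it is the only one with $t_{U}=t$.
\end{proof}

\section{The Eilenberg-Watts Functor} \label{section.functor}

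We now construct $W(F)$ and check that it is the bimodule used in \cite{nyman}.

\begin{prop} \label{prop.functor}
There is a bimodule $W(F)$, functorial in $F$, such that
$$
W(F)(U)=F(\OO^{U})
$$
as $\OO(U)$-modules on $Y$ for every $U$, with restriction maps $F(\rho)$.
\end{prop}

\begin{proof}
Let $\WW_{U}$ be the quasi-coherent sheaf on $U \times Y$ corresponding to $F(\OO^{U})$. For $U' \subset U$, take $\M=\OO^{U'}$ in Proposition \ref{prop.watts}. Then $\M(U)=\OO(U')$ and $\M^{U}=\OO^{U'}$, so
\begin{equation} \label{eqn.glue}
\OO(U') \otimes_{\OO(U)} F(\OO^{U}) \longrightarrow F(\OO^{U'}), \qquad r \otimes w \mapsto r \cdot F(\rho)w,
\end{equation}
is an isomorphism. In other words, $F(\rho)$ induces an isomorphism $\WW_{U}|_{U' \times Y} \rightarrow \WW_{U'}$. These isomorphisms are transitive for $U'' \subset U' \subset U$, because the maps $\rho$ are.

For arbitrary $U$ and $U'$, glue $\WW_{U}$ to $\WW_{U'}$ by identifying both with $\WW_{U \cap U'}$ on the overlap. On a triple overlap, transitivity shows that each of the three gluing maps is the identification through $\WW_{U \cap U' \cap U''}$. So the cocycle condition holds, and we let $W(F)$ be the glued sheaf. A natural transformation $F \rightarrow F'$ commutes with the maps induced by $\mu_{r}$ and $\rho$, which gives functoriality.
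\end{proof}

\begin{remark}
In \cite[Section 5.2]{nyman}, one writes $X$ as a finite union of affine open sets $U_{i}$ and defines the bimodule as the kernel of a \v{C}ech differential. This kernel consists of the families of sections of the $\WW_{U_{i}}$ which match under certain isomorphisms $\psi_{ij}$ over $U_{ij} \times Y$, where $U_{ij}=U_{i} \cap U_{j}$. Each $\psi_{ij}$ is specified there by the isomorphism of functors on $\Qcoh U_{ij}$ that it induces. Evaluating those functors at $\OO_{U_{ij}}$ exhibits $\psi_{ij}$ as
$$
\OO(U_{ij}) \otimes_{\OO(U_{i})} F(\OO^{U_{i}}) \overset{\cong}{\longrightarrow} F(\OO^{U_{ij}}) \overset{\cong}{\longleftarrow} \OO(U_{ij}) \otimes_{\OO(U_{j})} F(\OO^{U_{j}}),
$$
both arrows being (\ref{eqn.glue}). This is our gluing map, so the kernel is $W(F)$.
\end{remark}

\section{The Eilenberg-Watts Transformation} \label{section.transformation}

In this section we define $\Gamma_{F}$, prove Theorems \ref{thm.formula} and \ref{thm.main}, and record some consequences.

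\subsection{Construction of the Transformation}

\begin{proof}[Proof of Theorem \ref{thm.formula}]
Take $\F=W(F)$ in (\ref{eqn.tensor}). By Propositions \ref{prop.watts} and \ref{prop.functor}, the maps $\Theta_{U}$ identify the inverse system there with the system $F(\M^{U})$. Hence, for every cover $\UU$,
\begin{equation} \label{eqn.formula}
(\Theta_{U}\pi_{U})_{U \in \UU}:\ \M \otimes_{\OO_{X}} W(F) \overset{\cong}{\longrightarrow} \varprojlim_{U \in \UU} F(\M^{U}).
\end{equation}
The maps $F(\rho):F(\M) \rightarrow F(\M^{U})$ are compatible. So, by the case $\UU=\Aff$, there is a unique map $\Gamma_{F\M}:F(\M) \rightarrow \M \otimes_{\OO_{X}} W(F)$ such that
\begin{equation} \label{eqn.gamma}
\Theta_{U}\,\pi_{U}\,\Gamma_{F\M}=F(\rho) \qquad \text{for all } U.
\end{equation}
It is natural in $\M$ and $F$, since the other maps in (\ref{eqn.gamma}) are. This defines $\Gamma_{F}$. By (\ref{eqn.gamma}), for any cover $\UU$ the isomorphism (\ref{eqn.formula}) carries $\Gamma_{F\M}$ to the canonical map
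\begin{equation} \label{eqn.canonical}
F(\M) \longrightarrow \varprojlim_{U \in \UU} F(\M^{U}),
\end{equation}
as claimed.
\end{proof}

\subsection{Properties of the Transformation}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $\M=u_{*}\N$ with $\N \in \Qcoh U$. Then $\rho:\M \rightarrow \M^{U}$ is the identity. In (\ref{eqn.gamma}), therefore, $F(\rho)$ is the identity and $\pi_{U}$ is invertible by Lemma \ref{lemma.local}. As $\Theta_{U}$ is invertible, so is $\Gamma_{F\M}$. Kernels and cokernels of natural transformations are computed objectwise, so those of $\Gamma_{F}$ are totally global.

For the remaining assertions, it is enough to find one cover for which (\ref{eqn.canonical}) is an isomorphism.

(1) Take $\UU=\{X\}$.

(2) Take $\UU$ finite. By the sheaf axiom $\M=\varprojlim_{U \in \UU}\M^{U}$, and an exact functor preserves finite limits.

(3) We may assume that $F=-\otimes_{\OO_{X}}\F$. Take any cover. Lemma \ref{lemma.local} gives isomorphisms
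$$
\pi_{U}:F(\M^{U}) \longrightarrow \M(U) \otimes_{\OO(U)} \F(U).
$$
Every restriction map $\rho$ with target $\M^{U}$ is the identity on sections over $U$, so $\pi_{U}F(\rho)=\pi_{U}$ by naturality of $\pi_{U}$. Hence these isomorphisms commute with the transition maps, and they carry (\ref{eqn.canonical}) to the isomorphism (\ref{eqn.tensor}).
\end{proof}

The proof of the main theorem is now complete. Two companion results of \cite{nyman} follow at once.

\begin{cor}
Suppose that $F'=-\otimes_{\OO_{X}}\F$ belongs to $\Bimod(X-Y)$. Then $W(F') \cong \F$, and every natural transformation $\Phi:F \rightarrow F'$ factors through $\Gamma_{F}$.
\end{cor}

\begin{proof}
Taking $\M=\OO$ in the proof of (3) gives isomorphisms $W(F')(U) \rightarrow \F(U)$ which commute with restriction. They are $\OO(U)$-linear by naturality of $\pi_{U}$ with respect to $\mu_{r}$, so $W(F') \cong \F$. Naturality of $\Gamma$ gives $\Phi=\Gamma_{F'}^{-1} \circ (-\otimes_{\OO_{X}}W(\Phi)) \circ \Gamma_{F}$.
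\end{proof}

A functor $-\otimes_{\OO_{X}}\F$ need not be right exact. The same argument describes all such functors.

\begin{cor} \label{cor.characterize}
Fix a cover $\UU$. A $k$-linear functor $G:\Qcoh X \rightarrow \Qcoh Y$ is isomorphic to $-\otimes_{\OO_{X}}\F$ for some bimodule $\F$ if and only if
\begin{enumerate}
\item[(a)] $Gu_{*}$ is right exact and preserves direct sums for every affine open inclusion $u$, and
\item[(b)] $G(\M) \rightarrow \varprojlim_{U \in \UU}G(\M^{U})$ is an isomorphism for every $\M \in \Qcoh X$.
\end{enumerate}
\end{cor}

\begin{proof}
A functor $-\otimes_{\OO_{X}}\F$ satisfies (a) by Lemma \ref{lemma.local}, and it satisfies (b) by the proof of (3). Conversely, the proof of Proposition \ref{prop.watts} uses only $k$-linearity and (a). So (a) suffices for Proposition \ref{prop.functor} and Theorem \ref{thm.formula}, and (b) then says that $\Gamma_{G}$ is an isomorphism.
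\end{proof}

\begin{remark}
The version in \cite{stacks} assumes that $X$ has affine diagonal instead of being separated, and shows that $\Gamma_{F}$ is invertible on $f_{*}\N$ for every morphism $f:X' \rightarrow X$ with $X'$ affine. Our proof gives this as well. We used separatedness only to know that $U \cap U'$ is affine. Moreover, $f$ is an affine morphism, so $Ff_{*} \in \Bimod(X'-Y)$, and $(f_{*}\N)^{U}=f_{*}(\N^{f^{-1}U})$. Thus the map (\ref{eqn.canonical}) for $F$ and $f_{*}\N$ is the map (\ref{eqn.canonical}) for $Ff_{*}$, $\N$ and the cover $(f^{-1}U)_{U \in \UU}$ of $X'$; repetitions in a cover do not affect (\ref{eqn.tensor}). This map is an isomorphism by Theorem \ref{thm.formula} and Theorem \ref{thm.main}(1).
\end{remark}

\end{document}
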